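\documentclass[a4paper,fleqn,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rea}{Re}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\LARGE\bf Quantum dynamical semigroups with Hartree interaction: a short proof of global existence\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
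\end{center}
\vskip 0.7cm
\begin{center}\textbf{Abstract}\end{center}
\emph{Arnold and Sparber proved that a class of Lindblad equations with Coulomb mean field, which contains the quantum Fokker-Planck-Poisson model, generates a global nonlinear conservative quantum dynamical semigroup on the energy space. We give a short, self-contained proof of their theorem. The linear semigroup is written down explicitly, and a Strichartz estimate controls the Hartree potential by the trace norm alone. No energy balance and no regularization of the unbounded generator is needed. The initial datum need not be positive.}

\medskip
\textbf{Key words:} open quantum system, Lindblad equation, Hartree equation, quasifree semigroup, Strichartz estimate


\section{Introduction}

Charged quantum particles in contact with a heat bath, such as electrons among the phonons of a semiconductor, are commonly modeled by a master equation for a one-particle \emph{density matrix} $\rho$:
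\[
\frac{d}{dt}\rho=\cL_0(\rho)-i\big[V_1+\phi[\rho],\rho\big],\qquad -\Delta\phi[\rho]=n[\rho].
\]
The generator $\cL_0$ is of \emph{Lindblad form} and describes transport, friction and diffusion. The function $V_1$ is an external potential, and $\phi[\rho]$ is the \emph{Hartree potential} created by the particle density $n[\rho]$. In phase space variables the best known example is the \emph{Wigner-Poisson-Fokker-Planck} (WPFP) system.

For WPFP in three dimensions, local solutions were constructed in \cite{ALMS} and global ones in \cite{CLN}. Arnold, Dhamo and Manzini \cite{ADM1,ADM2} later obtained global solutions in weighted $L^2$-spaces of Wigner functions. They replaced the energy balance by dispersive bounds on the field, combined with the smoothing effect of the Fokker-Planck operator.

The result that concerns us is due to Arnold and Sparber \cite[Theorem 5.3]{AS}. It allows any finite family of Lindblad operators that are linear in position and momentum, so no smoothing is assumed. It states that the equation generates a global, conservative, nonlinear \emph{quantum dynamical semigroup} (QDS) on the space $\cE$ of self-adjoint trace class operators with finite energy. To our knowledge, theirs is the only proof in this generality, and it has two laborious parts. First, the minimal semigroup of Davies \cite{Da} is shown to be unique and conservative by a mollification argument in the graph norm of $\cL_0$. Second, the kinetic, external and self-consistent energies are differentiated along the flow, and the resulting terms are estimated one by one with the help of a Lieb-Thirring type inequality. This second part is carried out for positive data.

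We dispense with both parts. After a Fourier transformation the linear equation is a first order transport equation. Its explicit solution $\Phi_t$ gives uniqueness, conservativity and the invariance of $\cE$. The same formula gives the \emph{Strichartz estimate}
\begin{equation}\label{intro}
\int_0^\tau\|n[\Phi_t\rho]\|_{L^2(\R^3)}\,dt\le C\tau^{1/4}\tr|\rho|
\end{equation}
for small $\tau$. Since $\tr|\rho|$ does not increase along the nonlinear flow, \eqref{intro} bounds the time integral of the Hartree potential. What remains is a linear Gronwall inequality in $\cE$.

The ingredients have the following sources. The explicit form of \emph{quasifree} semigroups and their construction by dilation are classical \cite{Li,Va,DVV}; see \cite{AFP,BW} for recent accounts. The explicit solvability is pointed out in \cite{AS}, but not used there. Global existence from a Strichartz estimate and mass conservation is the scheme of Tsutsumi \cite{Ts}. Castella \cite{Ca} applied it to mixed states of the Schr\"odinger-Poisson system, whose unitary evolution can be followed eigenfunction by eigenfunction. That is impossible under a Lindblad flow, so we work with operators. We use the dual formulation of Frank, Lewin, Lieb and Seiringer \cite{FLLS} and a variant of their two-time Hilbert-Schmidt bound for the free flow, and we conclude by the Cotlar-Stein argument \cite{CV,St}. The energy space and the local theory in it follow \cite{AS}. What we add is estimate \eqref{intro} for the dissipative flow, and the resulting proof. Only textbook results are used without proof.

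Section \ref{model} fixes the model. The linear QDS is constructed in section \ref{linear}, and local solutions of the mean field problem in section \ref{local}. Section \ref{global} contains \eqref{intro} and the main result, Theorem \ref{main}. One commutator computation is left to the appendix.


\section{The model and the energy space}\label{model}

\begin{definition}
We write $\cJ_1$ for the trace class on $L^2(\R^3)$ and $\cJ_1^s$ for its self-adjoint part. The trace, Hilbert-Schmidt and operator norms are $\tn{\cdot}_1$, $\tn{\cdot}_2$ and $\tn{\cdot}_\infty$, while $\|\cdot\|_p$ is the $L^p$-norm of a function. Operators are identified with their integral kernels. The product $a\cdot b$ is bilinear, also for complex vectors, and the imaginary part of a matrix is taken entrywise. Constants $C,c>0$ depend only on the coefficients of the equation.
\end{definition}

The \emph{particle density} of $\rho\in\cJ_1^s$ is the function $n[\rho]\in L^1(\R^3)$ such that $\tr(U\rho)=\int U\,n[\rho]\,dx$ for all $U\in L^\infty(\R^3)$. It is linear in $\rho$, and $\|n[\rho]\|_1\le\tn{\rho}_1$. If $\rho=\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ with $\sum_j|\lambda_j|\,\|\psi_j\|_2^2<\infty$, then $n[\rho]=\sum_j\lambda_j|\psi_j|^2$, whether or not the $\psi_j$ are orthogonal.

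The evolution problem of \cite{AS} is
\begin{equation}\label{eq}
\frac{d}{dt}\rho=\cL_0(\rho)+\cN(\rho),\qquad\rho(0)=\rho_0.
\end{equation}
Its unbounded linear part is
\begin{align*}
\cL_0(\rho)&:=-i[H_0,\rho]+\sum_{j=1}^m\Big(L_j\rho L_j^*-\frac12[L_j^*L_j,\rho]_+\Big),\\
H_0&:=-\frac\Delta2+\frac\kappa2|x|^2-i\mu[x,\nabla]_+,\qquad L_j:=\alpha_j\cdot x+\beta_j\cdot\nabla+\gamma_j.
\end{align*}
Here $[\cdot,\cdot]_+$ is the anticommutator, and $\kappa,\mu\in\R$, $\alpha_j,\beta_j\in\C^3$, $\gamma_j\in\C$ are arbitrary. (In \cite{AS}, $\kappa=1$, or $\kappa=0$ without confinement.) For $\rho\in\cJ_1$ we read $\cL_0(\rho)$ as a tempered distribution, obtained by applying the differential operators to the kernel of $\rho$. The remaining part is
\[
\cN(\rho):=-i\big[V_1+\phi[\rho],\rho\big],\qquad\phi[\rho]:=\frac1{4\pi|x|}*n[\rho],
\]
with a real potential $V_1$. We assume throughout that
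\begin{equation}\label{V1}
V_1\in L^\infty(\R^3),\qquad\nabla V_1\in L^q(\R^3)\quad\text{for some }3\le q\le\infty.
\end{equation}

\begin{definition}
Let $\Lambda:=\sqrt{1-\Delta+|x|^2}$. The \emph{energy space} is the real Banach space
\[
\cE:=\{\Lambda^{-1}\sigma\Lambda^{-1}:\sigma\in\cJ_1^s\},\qquad\|\rho\|_\cE:=\tn{\Lambda\rho\Lambda}_1\ge\tn{\rho}_1.
\]
\end{definition}

\begin{definition}
A linear map $\Phi$ on $\cJ_1$ is \emph{completely positive} if $\Phi\otimes\mathrm{id}$ preserves positivity of trace class operators on $L^2(\R^3)\otimes\C^N$ for every $N$. A \emph{conservative QDS} is a $C_0$-semigroup of completely positive, trace preserving maps on $\cJ_1$.
\end{definition}

A positive, trace preserving map is a contraction on self-adjoint trace class operators, as one sees by applying it to the positive and negative parts separately.


\section{The conservative QDS of the linear problem}\label{linear}

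Let $R=(R_1,\dots,R_6):=(x,-i\nabla)$ and $J:=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. For $z=(k,y)\in\R^3\times\R^3$ the \emph{Weyl operator} $W(z):=e^{iz\cdot R}$ acts by $W(z)f(x)=e^{ik\cdot(x+y/2)}f(x+y)$. Hence
\begin{equation}\label{weyl}
W(z)W(z')=e^{-\frac i2z\cdot Jz'}\,W(z+z').
\end{equation}
The kernel of $\int F(z)W(z)\,dz$ is $\int F(k,x'-x)e^{ik\cdot(x+x')/2}dk$, so Plancherel's theorem gives
\begin{equation}\label{planch}
\tn{\textstyle\int F(z)W(z)\,dz}_2=(2\pi)^{3/2}\|F\|_2,\qquad F\in L^1\cap L^2(\R^6).
\end{equation}
The \emph{characteristic function} of $\rho\in\cJ_1$ is the bounded continuous function
\[
\hat\rho(z):=\tr(\rho W(z))=\int_{\R^3}\rho\Big(x+\frac y2,x-\frac y2\Big)e^{ik\cdot x}\,dx.
\]
The map $\rho\mapsto\hat\rho$ is a linear change of variables followed by a partial Fourier transform. It therefore defines an automorphism of the Schwartz space $\cS(\R^6)$ and of $\cS'(\R^6)$. Note that $\hat\rho(0)=\tr\rho$ and $\hat\rho(k,0)=\int n[\rho]e^{ik\cdot x}dx$.

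\begin{lemma}\label{symbol}
There are a real $6\times6$ matrix $G$, a Hermitian $6\times 6$ matrix $D\ge0$ and a vector $b\in\R^6$ such that, for all $\rho\in\cJ_1$,
\begin{equation}\label{transport}
\widehat{\cL_0(\rho)}=\Big(Gz\cdot\nabla_z+ib\cdot z-\frac12z\cdot Dz\Big)\hat\rho\qquad\text{in }\cS'(\R^6).
\end{equation}
They have the following properties:

\emph{\textbf{(a)}} $G^TJ+JG=-2\im D$.

\emph{\textbf{(b)}} The lower left $3\times3$ block $G_{21}$ of $G$ is invertible.
\end{lemma}

The computation is given in the appendix. To integrate \eqref{transport} along characteristics, put
\begin{gather*}
S_t:=e^{tG},\qquad b_t:=\int_0^tS_s^Tb\,ds,\qquad D_t:=\int_0^tS_s^TDS_s\,ds\ge0,\\
\theta_t(z):=\exp\Big(ib_t\cdot z-\frac12z\cdot D_tz\Big).
\end{gather*}
For $s,t\ge0$ we have $|\theta_t|\le1$ and
\begin{equation}\label{cocycle}
\theta_{s+t}(z)=\theta_s(z)\,\theta_t(S_sz),\qquad S_t^TJS_t+2\im D_t=J.
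\end{equation}
The second identity holds at $t=0$, and its left side is constant by Lemma \ref{symbol}(a).

We shall use the \emph{Stone-von Neumann theorem} \cite[Chapter 1]{Fo}. It states that a strongly continuous family of unitaries $\widetilde W(z)$ satisfying \eqref{weyl} on a Hilbert space $\mathcal H$ has the form $\mathcal U^*(W(z)\otimes1)\,\mathcal U$, for some Hilbert space $\mathcal K$ and some unitary $\mathcal U:\mathcal H\to L^2(\R^3)\otimes\mathcal K$.

\begin{theorem}\label{lin}
The formula
\begin{equation}\label{Phi}
\widehat{\Phi_t\rho}(z)=\theta_t(z)\,\hat\rho(S_tz),\qquad t\ge0,
\end{equation}
defines a conservative QDS. It restricts to a $C_0$-semigroup on $\cE$. In particular $\|\Phi_t\rho\|_\cE\le Ce^{\omega t}\|\rho\|_\cE$ for some $\omega\ge0$.
\end{theorem}

\begin{proof}
\emph{Step 1: Construction.} For $\zeta\in\C^6$ let $w(\zeta):=\exp(i\rea\zeta\cdot\xi+\im\zeta\cdot\nabla_\xi)$ be the Weyl operators on $L^2(\R^6_\xi)$, and let $\Omega(\xi):=\pi^{-3/2}e^{-|\xi|^2/2}$. Then
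\[
w(\zeta)w(\zeta')=e^{-\frac i2\im(\bar\zeta\cdot\zeta')}w(\zeta+\zeta'),\qquad\langle\Omega,w(\zeta)\Omega\rangle=e^{-|\zeta|^2/4}.
\]
Fix $t\ge0$. By the second identity in \eqref{cocycle}, the unitaries
\[
\widetilde W(z):=e^{ib_t\cdot z}\,W(S_tz)\otimes w\big((2D_t)^{1/2}z\big)
\]
satisfy \eqref{weyl}. Take $\mathcal U$ and $\mathcal K$ from the Stone-von Neumann theorem and define, by a partial trace,
\[
\Phi_t\rho:=\tr_{\mathcal K}\big(\mathcal U(\rho\otimes|\Omega\rangle\langle\Omega|)\,\mathcal U^*\big).
\]
This map is completely positive and trace preserving. Moreover
\[
\widehat{\Phi_t\rho}(z)=\tr\big((\rho\otimes|\Omega\rangle\langle\Omega|)\widetilde W(z)\big)=\theta_t(z)\hat\rho(S_tz).
\]
The semigroup law follows from the first identity in \eqref{cocycle}.

\emph{Step 2: Continuity on a dense set.} The Hermite functions are an eigenbasis of $\Lambda^2$, with eigenvalues $2|\alpha|+4$, $\alpha\in\mathbb N_0^3$. Let $\cF$ consist of the self-adjoint operators with finitely many nonzero matrix elements in this basis. Then $\cF$ is dense in $\cJ_1^s$ and in $\cE$. For $\rho\in\cF$, formula \eqref{Phi} shows that $t\mapsto\Phi_t\rho$ is continuous with values in $\cS(\R^6)$. It is then also continuous in $\cE$, because
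\[
\|\sigma\|_\cE\le\tn{\Lambda^{-5}}_2\,\tn{\Lambda^6\sigma\Lambda^2}_2
\]
and the right side is a continuous seminorm on Schwartz kernels. Since the $\Phi_t$ are contractions on $\cJ_1^s$, they are strongly continuous there, and hence on $\cJ_1$.

\emph{Step 3: Boundedness on $\cE$.} Let $0\le\rho\in\cF$ and $0\le t\le1$. Since $\Phi_t\rho\ge0$ and $\Lambda^2=1+\sum_aR_a^2$, formula \eqref{Phi} gives
\[
\|\Phi_t\rho\|_\cE=\tr(\Lambda^2\Phi_t\rho)=(1-\Delta_z)\widehat{\Phi_t\rho}\,(0)\le C\max_{|\alpha|\le2}|\partial^\alpha\hat\rho(0)|\le C\|\rho\|_\cE.
\]
For the last inequality, note that $\partial_a\hat\rho(0)=i\tr(R_a\rho)$, $\partial_a\partial_{a'}\hat\rho(0)=-\rea\tr(R_a\rho R_{a'})$ and $\tn{R_a\Lambda^{-1}}_\infty\le1$. As in \cite{AS}, a general $\rho\in\cF$ is the difference of the positive operators $\Lambda^{-1}(\Lambda\rho\Lambda)^\pm\Lambda^{-1}\in\cF$, whose $\cE$-norms add up to $\|\rho\|_\cE$. So the bound holds on $\cF$, and by density on $\cE$. Together with step 2 this proves the theorem.
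\end{proof}

Next we check that $\Phi_t$ is the only possible linear evolution.

\begin{proposition}\label{weak}
Let $\rho,f\in C([0,T);\cJ_1^s)$. Then $\frac d{dt}\rho=\cL_0(\rho)+f$ holds in the sense of distributions on $(0,T)\times\R^6$ if and only if
\begin{equation}\label{duh}
\rho(t)=\Phi_t\rho(0)+\int_0^t\Phi_{t-s}f(s)\,ds,\qquad0\le t<T.
\end{equation}
The generator of $\Phi_t$ on $\cJ_1^s$ is $\cL_0$ with the maximal domain $\{\rho\in\cJ_1^s:\cL_0(\rho)\in\cJ_1^s\}$.
\end{proposition}

\begin{proof}
Define continuous functions $u,g$ by $\hat\rho(t,z)=\theta_t(z)u(t,S_tz)$ and $\hat f(t,z)=\theta_t(z)g(t,S_tz)$. By \eqref{transport} and \eqref{cocycle}, the differential equation is equivalent to $\partial_tu=g$ in the sense of distributions. By \eqref{Phi} and \eqref{cocycle}, formula \eqref{duh} is equivalent to $u(t,\cdot)=u(0,\cdot)+\int_0^tg(s,\cdot)\,ds$. These two statements are equivalent.

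Now take constant functions $\rho$ and $f=-\sigma$. Then $\cL_0(\rho)=\sigma$ if and only if $\Phi_t\rho-\rho=\int_0^t\Phi_s\sigma\,ds$ for all $t$. The latter says that the generator maps $\rho$ to $\sigma$.
\end{proof}

Thus $\Phi_t$ is the semigroup of \cite[Theorem 3.9]{AS}, whose generator is the same maximal realization of $\cL_0$.


\section{Local-in-time solution of the mean field problem}\label{local}

\begin{definition}
A \emph{mild solution} of \eqref{eq} on $[0,T)$ is a function $\rho\in C([0,T);\cE)$ with
\begin{equation}\label{mild}
\rho(t)=\Phi_t\rho_0+\int_0^t\Phi_{t-s}\,\cN(\rho(s))\,ds.
\end{equation}
\end{definition}

By Proposition \ref{weak} and the next lemma, these are exactly the distributional solutions in $C([0,T);\cE)$. Absorbing the bounded perturbation $-i[V_1,\cdot]$ into the semigroup, as in \cite{AS}, leads to the same notion.

\begin{lemma}\label{nonlin}
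For $\rho\in\cE$ we have
\begin{gather}
\|n[\rho]\|_2\le C\|\rho\|_\cE,\qquad
\|\phi[\rho]\|_\infty+\|\nabla\phi[\rho]\|_3\le C\big(\tn{\rho}_1+\|n[\rho]\|_2\big),\label{field}\\
\|\cN(\rho)\|_X\le C\big(1+\tn{\rho}_1+\|n[\rho]\|_2\big)\|\rho\|_X\qquad\text{for }X=\cJ_1\text{ and }X=\cE.\label{tame}
\end{gather}
The map $\cN:\cE\to\cE$ is Lipschitz continuous on bounded sets.
\end{lemma}

\begin{proof}
Diagonalizing $\Lambda\rho\Lambda$ gives $\rho=\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ with $\sum_j|\lambda_j|=\|\rho\|_\cE$ and $\|\psi_j\|_{H^1}\le\|\Lambda\psi_j\|_2=1$. The first bound in \eqref{field} follows from $H^1\hookrightarrow L^4$. Splitting at $|x|=1$ shows that $|x|^{-1}\in L^2+L^\infty$ and $|x|^{-2}\in L^{6/5}+L^3$. Young's inequality then gives the second bound.

Let $U\in L^\infty$ be real with $\nabla U\in L^q$, $3\le q\le\infty$. Clearly $\tn{[U,\rho]}_1\le2\|U\|_\infty\tn{\rho}_1$. We have $\|\Lambda f\|_2^2=\|f\|_2^2+\|\nabla f\|_2^2+\|xf\|_2^2$, and $\|f\nabla U\|_2\le C\|\nabla U\|_q\|f\|_{H^1}$ by the inequalities of H\"older and Sobolev. Hence $B:=\Lambda U\Lambda^{-1}$ is bounded, with $\tn{B}_\infty\le C(\|U\|_\infty+\|\nabla U\|_q)$. Since $\Lambda[U,\rho]\Lambda=B(\Lambda\rho\Lambda)-(\Lambda\rho\Lambda)B^*$, we get
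\[
\|i[U,\rho]\|_\cE\le C\big(\|U\|_\infty+\|\nabla U\|_q\big)\|\rho\|_\cE.
\]
Taking $U=V_1$, and then $U=\phi[\rho]$ with $q=3$, proves \eqref{tame}. The same bounds show that $\cN$ is the sum of a bounded linear map and of a bounded bilinear map evaluated at $(\rho,\rho)$. This gives the Lipschitz property.
\end{proof}

\begin{theorem}\label{loc}
Let $\rho_0\in\cE$.

\emph{\textbf{(a)}} There is a unique mild solution $\rho$ on a maximal interval $[0,T)$. If $T<\infty$, then $\|\rho(t)\|_\cE\to\infty$ as $t\nearrow T$.

\emph{\textbf{(b)}} We have $\rho(t)=P_t\rho_0$ with completely positive, trace preserving linear maps $P_t$ on $\cJ_1$, which depend on $\rho_0$. In particular $\tn{\rho(t)}_1\le\tn{\rho_0}_1$.
\end{theorem}

\begin{proof}
\emph{Part (a):} By the contraction principle, this statement holds for every $C_0$-semigroup on a Banach space and every nonlinearity that is Lipschitz on bounded sets \cite[Theorem 6.1.4]{Pa}. Theorem \ref{lin} and Lemma \ref{nonlin} verify these hypotheses in $\cE$.

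\emph{Part (b):} By \eqref{field}, $U(t):=V_1+\phi[\rho(t)]$ belongs to $C([0,T);L^\infty)$. For $\sigma_0\in\cJ_1$, Picard iteration gives a unique solution $\sigma(t)=:P_t\sigma_0$ in $C([0,T);\cJ_1)$ of the linear equation
\[
\sigma(t)=\Phi_t\sigma_0-i\int_0^t\Phi_{t-s}[U(s),\sigma(s)]\,ds.
\]
Thus $\rho(t)=P_t\rho_0$. The maps $P_t$ preserve self-adjointness, and they preserve the trace because commutators are traceless. For fixed $t$ and $\varepsilon\searrow0$ we have, in trace norm,
\begin{align*}
\sigma(t+\varepsilon)&=\Phi_\varepsilon\big(\sigma(t)-i\varepsilon[U(t),\sigma(t)]\big)+o(\varepsilon)\\
&=\Phi_\varepsilon\big(e^{-i\varepsilon U(t)}\sigma(t)e^{i\varepsilon U(t)}\big)+o(\varepsilon).
\end{align*}
For self-adjoint $\sigma_0$ this gives $\tn{\sigma(t+\varepsilon)}_1\le\tn{\sigma(t)}_1+o(\varepsilon)$. The continuous function $\tn{\sigma(t)}_1$ thus has nonpositive upper right derivative everywhere, so it does not increase. If $\sigma_0\ge0$, then $\tn{\sigma(t)}_1\le\tr\sigma_0=\tr\sigma(t)$, which forces $\sigma(t)\ge0$. The same argument applies to $\Phi_t\otimes\mathrm{id}$ and $U\otimes1$ on $L^2(\R^3)\otimes\C^N$, and it yields complete positivity.
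\end{proof}


\section{A-priori estimates and global-in-time solution}\label{global}

In view of \eqref{tame} and Theorem \ref{loc}, it suffices to control the time integral of $\|n[\rho(t)]\|_2$. We begin with the linear flow.

\begin{lemma}\label{str}
There are $\tau_0\in(0,1]$ and $C>0$ such that
\[
\int_0^\tau\|n[\Phi_t\rho]\|_2\,dt\le C\tau^{1/4}\tn{\rho}_1,\qquad\rho\in\cJ_1^s,\quad0<\tau\le\tau_0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Duality.} Define the $6\times3$ matrix $E_t$ by $E_tk:=S_t(k,0)$. By \eqref{Phi}, $\int n[\Phi_t\rho]e^{ik\cdot x}dx$ has modulus at most $|\hat\rho(E_tk)|$. For $r>0$ put
\[
a(t):=\Big(\int_{|k|\le r}|\hat\rho(E_tk)|^2\,dk\Big)^{1/2}.
\]
By Plancherel's theorem and monotone convergence, it is enough to bound $\int_0^\tau a(t)\,dt$ uniformly in $r$. Let
\[
g_t(k):=\mathbf 1_{\{|k|\le r\}}\frac{\overline{\hat\rho(E_tk)}}{a(t)},\qquad K_t:=\int g_t(k)W(E_tk)\,dk,\qquad K:=\int_0^\tau K_t\,dt,
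\]
with $g_t:=0$ if $a(t)=0$, and with integrals in the strong sense. Then $\|g_t\|_2\le1$, and $\tn{K_t}_\infty\le\|g_t\|_1\le C_r$ with $C_r$ depending only on $r$. The $K_t$ are self-adjoint because $g_t(-k)=\overline{g_t(k)}$. Finally $\tr(\rho K_t)=a(t)$, so
\[
\int_0^\tau a(t)\,dt=\tr(\rho K)\le\tn{\rho}_1\tn{K}_\infty.
\]

\emph{Step 2: Dispersion.} For $s<t$ the $6\times6$ matrix $(E_t,E_s)$ equals $S_s\,(E_{t-s},E_0)$. The determinant of $(E_{t-s},E_0)$ is, up to sign, that of the lower left block of $S_{t-s}$. This block is $(t-s)G_{21}+O((t-s)^2)$. By Lemma \ref{symbol}(b) there is therefore a $\tau_0\in(0,1]$ such that
\[
\delta:=|\det(E_t,E_s)|\ge c\,|t-s|^3,\qquad s,t\in[0,\tau_0].
\]
For $s\ne t$, relation \eqref{weyl} and the substitution $z=E_tk+E_sk'$ give
\[
K_tK_s=\int F(z)W(z)\,dz,\qquad|F(z)|=\delta^{-1}|g_t(k)|\,|g_s(k')|.
\]
Hence $\|F\|_2\le\delta^{-1/2}$, and \eqref{planch} implies
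\begin{equation}\label{two}
\tn{K_tK_s}_\infty\le\tn{K_tK_s}_2\le C|t-s|^{-3/2}.
\end{equation}

\emph{Step 3: The Cotlar-Stein argument.} We estimate $K_{t_1}\cdots K_{t_{2N}}$ in two ways: by grouping the factors into the pairs $(1,2),(3,4),\dots$, and by grouping them into $(2,3),(4,5),\dots$, which leaves the first and last factor alone. The geometric mean of the two bounds is, by \eqref{two},
\[
\tn{K_{t_1}\cdots K_{t_{2N}}}_\infty\le C_r\prod_{j=1}^{2N-1}C|t_j-t_{j+1}|^{-3/4}.
\]
Now $\int_0^\tau|t-s|^{-3/4}dt\le8\tau^{1/4}$ for $s\in[0,\tau]$, and $K$ is self-adjoint. Integrating over $t_1,\dots,t_{2N}$ in turn gives
\[
\tn{K}_\infty^{2N}=\tn{K^{2N}}_\infty\le C_r\,\tau\,(8C\tau^{1/4})^{2N-1}.
\]
Taking roots and letting $N\to\infty$, we obtain $\tn{K}_\infty\le8C\tau^{1/4}$, independently of $r$.
\end{proof}

\begin{proposition}\label{apriori}
For every $M>0$ there is an $\omega_M\ge0$ such that each mild solution on $[0,T)$ with $\tn{\rho_0}_1\le M$ satisfies
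\begin{equation}\label{growth}
\|\rho(t)\|_\cE\le Ce^{\omega_Mt}\|\rho_0\|_\cE,\qquad0\le t<T.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1:} By Theorem \ref{loc}(b), $\tn{\rho(t)}_1\le M$. By \eqref{field}, the function $\nu(t):=\|n[\rho(t)]\|_2$ is continuous on $[0,T)$. Let $[t_0,t_0+\tau]\subset[0,T)$ with $\tau\le\tau_0$, and set $I:=\int_{t_0}^{t_0+\tau}\nu(t)\,dt<\infty$. Formula \eqref{mild}, started at $t_0$, gives
\[
\nu(t)\le\|n[\Phi_{t-t_0}\rho(t_0)]\|_2+\int_{t_0}^t\|n[\Phi_{t-s}\cN(\rho(s))]\|_2\,ds.
\]
We integrate in $t$, exchange the integrals, and apply Lemma \ref{str} and then \eqref{tame} with $X=\cJ_1$:
\[
I\le C\tau^{1/4}\Big(M+\int_{t_0}^{t_0+\tau}\tn{\cN(\rho(s))}_1\,ds\Big)\le C_1\tau^{1/4}M\,(2+M+I).
\]
Choose $\tau_M\in(0,\tau_0]$ with $C_1\tau_M^{1/4}M(3+M)\le1$. Then $I\le1$ whenever $\tau\le\tau_M$. Summing over consecutive intervals,
\begin{equation}\label{nu}
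\int_0^t\nu(s)\,ds\le1+\frac t{\tau_M},\qquad0\le t<T.
\end{equation}

\emph{Step 2:} From \eqref{mild}, Theorem \ref{lin} and \eqref{tame} with $X=\cE$ we get
\[
e^{-\omega t}\|\rho(t)\|_\cE\le C\|\rho_0\|_\cE+C\int_0^t\big(1+M+\nu(s)\big)\,e^{-\omega s}\|\rho(s)\|_\cE\,ds.
\]
Gronwall's lemma and \eqref{nu} give \eqref{growth}.
\end{proof}

We arrive at the theorem of Arnold and Sparber.

\begin{theorem}\label{main}
Let $V_1$ satisfy \eqref{V1}. For every $\rho_0\in\cE$, problem \eqref{eq} has a unique global mild solution
\[
t\mapsto\tilde\Phi_t(\rho_0)\in C([0,\infty);\cE),
\]
and this solution obeys \eqref{growth}. The maps $\tilde\Phi_t$ form a nonlinear conservative QDS on $\cE$:

\emph{\textbf{(a)}} $\tilde\Phi_0=\mathrm{id}$ and $\tilde\Phi_{t+s}=\tilde\Phi_t\circ\tilde\Phi_s$. The $\tilde\Phi_t$ are Lipschitz continuous on bounded subsets of $\cE$, locally uniformly in $t$.

\emph{\textbf{(b)}} $\tilde\Phi_t(\rho_0)=P_t\rho_0$ with completely positive, trace preserving linear maps $P_t$ depending on $\rho_0$. In particular, $\tilde\Phi_t$ preserves the trace and positivity, and $\tn{\tilde\Phi_t(\rho_0)}_1\le\tn{\rho_0}_1$.
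\end{theorem}

\begin{proof}
Proposition \ref{apriori} excludes the blow-up in Theorem \ref{loc}(a), so $T=\infty$. The semigroup law follows from uniqueness. The Lipschitz property follows from \eqref{growth}, Lemma \ref{nonlin} and Gronwall's lemma, applied to the difference of two solutions of \eqref{mild}. Part (b) is Theorem \ref{loc}(b).
\end{proof}

\begin{remark}
Neither the sign of $\rho_0$ nor that of $\phi[\rho]$ has been used, so the theorem also holds for the attractive Coulomb interaction. On the other hand, formula \eqref{Phi} requires the $L_j$ to be linear in $x$ and $\nabla$. The method does not address the quadratic Lindblad operators raised as a further problem in \cite{AS}.
\end{remark}


\section{Appendix: Proof of Lemma \ref{symbol}}
\renewcommand{\theequation}{A.\arabic{equation}}

Both sides of \eqref{transport} depend continuously on $\rho\in\cS'(\R^6)$, so we may assume that $\rho$ has a Schwartz kernel. Write $W=W(z)$. Cyclicity of the trace gives $\widehat{\cL_0(\rho)}(z)=\tr(\rho\,\cL_0^*(W))$, where
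\[
\cL_0^*(W)=i[H_0,W]+\frac12\sum_{j=1}^m\big(L_j^*[W,L_j]+[L_j^*,W]L_j\big).
\]
We compute this operator on $\cS(\R^3)$. In terms of $R$,
\[
H_0=\frac12R\cdot hR,\quad h:=\begin{pmatrix}\kappa I&2\mu I\\2\mu I&I\end{pmatrix},\qquad L_j=\ell_j\cdot R+\gamma_j,\quad\ell_j:=(\alpha_j,i\beta_j).
\]
Differentiating \eqref{weyl} gives, for $v\in\R^6$ and then by linearity for $v\in\C^6$,
\begin{equation}\label{LR}
\begin{aligned}
(v\cdot R)\,W&=\big(-iv\cdot\nabla_z-\tfrac12v\cdot Jz\big)W,\\
W\,(v\cdot R)&=\big(-iv\cdot\nabla_z+\tfrac12v\cdot Jz\big)W.
\end{aligned}
\end{equation}
In particular $[v\cdot R,W]=-(v\cdot Jz)W$, so the Leibniz rule yields
\[
i[H_0,W]=-\frac i2\big[(hJz)\cdot R,W\big]_+=-(hJz)\cdot\nabla_zW.
\]
With $u_j:=\ell_j\cdot Jz$ we have $[W,L_j]=u_jW$ and $[L_j^*,W]=-\bar u_jW$. By \eqref{LR}, the $j$-th dissipative term equals
\[
\frac12\big(u_jL_j^*W-\bar u_jWL_j\big)=\Big(\im(u_j\bar\ell_j)\cdot\nabla_z+i\im(u_j\bar\gamma_j)-\frac12|u_j|^2\Big)W.
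\]
Let $\Gamma:=\sum_j\bar\ell_j\ell_j^T$, which is Hermitian and nonnegative. Summing over $j$ proves \eqref{transport} with
\[
G=(\im\Gamma-h)J,\qquad D=J^T\Gamma J,\qquad b=J^T\im\sum_j\bar\gamma_j\ell_j.
\]

\emph{Part (a):} The matrix $h$ is symmetric, while $\im\Gamma$ and $J$ are antisymmetric. Hence $G^T=J(\im\Gamma+h)$ and $G^TJ+JG=2J(\im\Gamma)J=-2\im D$.

\emph{Part (b):} We have $G_{21}=I-\im\sum_j\bar\beta_j\beta_j^T$, the identity plus a real antisymmetric matrix. Thus $k\cdot G_{21}k=|k|^2$ for all $k\in\R^3$, and $G_{21}$ is invertible. \qed


\end{document}
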